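\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Id{\mathrm{Id}}
\newcommand\OO{\mathcal O}
\newcommand\PP{\mathcal P}
\newcommand\II{\mathcal I}
\newcommand\ld{\underline d}
\newcommand\ud{\overline d}
\newcommand\tev{\tau_{\rm ev}}
\newcommand\tod{\tau_{\rm od}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The multifractal spectrum of the Thue--Morse Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nonzero coupling, we determine the lower and upper local dimensions of the spectral measure of the Thue--Morse Hamiltonian at every energy in the spectrum. Apart from three exceptional values, the pairs $(\alpha,\beta)$ of local dimensions fill the region $0\le\alpha\le1$, $2-\alpha\le\beta\le4$, and the energies with a given pair form a set of Hausdorff dimension
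$$
\min\Big\{\frac{\alpha}{2-\alpha},\ \frac{4-\beta}{3\beta}\Big\}.
$$
We also find the optimal constants in the estimate $e^{c_1\gamma\sqrt n}\le\|T_n(E)\|\le e^{c_2\gamma\sqrt n}$ of Liu, Qu and Yao for type-II and type-III energies, and show that $\|T_n(E)\|=e^{o(\sqrt n)}$ on the rest of the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge1$, let $w(n)$ be $1$ or $-1$ according as the binary digit sum of $n-1$ is even or odd, and put $w(1-n)=w(n)$. The \emph{Thue--Morse Hamiltonian} with real coupling $\lambda\ne0$ acts on $\ell^2(\Z)$ by
$$
(H_\lambda\psi)_n=\psi_{n+1}+\psi_{n-1}+\lambda w(n)\psi_n .
$$
Its transfer matrices are $T_0=\Id$ and, for $n\ge1$,
$$
T_n=M_n\cdots M_1,\quad T_{-n}=(M_0\cdots M_{1-n})^{-1},\quad
M_k=\begin{pmatrix}E-\lambda w(k)&-1\\1&0\end{pmatrix}.
$$
If $H_\lambda\psi=E\psi$, then $\vec\psi_n:=(\psi_{n+1},\psi_n)^t$ equals $T_n(E)\vec\psi_0$. We denote the spectrum by $\Sigma$. The \emph{spectral measure} $\mu$ is the sum of the spectral measures of $\delta_0$ and $\delta_1$. With $B(E,r)=[E-r,E+r]$, its local dimensions at $E\in\Sigma$ are
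$$
\ld_\mu(E)=\liminf_{r\to0}\frac{\log\mu(B(E,r))}{\log r},\qquad
\ud_\mu(E)=\limsup_{r\to0}\frac{\log\mu(B(E,r))}{\log r}.
$$

\subsection{Literature and background}

The best understood substitution model is the Fibonacci Hamiltonian. Its transfer matrices are polynomially bounded on the spectrum, its spectral measure is H\"older continuous, and its spectrum has dimension less than one; see \cite{DKL,DGY}. The Thue--Morse model also has a spectrum of Lebesgue measure zero \cite{B} and a singular continuous spectral measure \cite{HKS}, but its finer properties are different. Liu and Qu \cite{LQ} bounded $\dim_H\Sigma$ from below uniformly in $\lambda$, and Liu and Lv \cite{LL} recently proved that $\dim_H\Sigma=1$.

Our starting point is the work of Liu, Qu and Yao \cite{LQY}. Put $t_n(E)=\tr T_{2^n}(E)$ and $\sigma_n=\{E\in\R:|t_n(E)|\le2\}$. They considered the sets
\begin{align*}
\Sigma_I&=\{E: t_n(E)=0\text{ for some }n\ge1\},\\
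\Sigma_{II}&=\{E: E\in\sigma_{2n}\setminus\sigma_{2n+1}\text{ for all large }n\},\\
\Sigma_{III}&=\{E: E\in\sigma_{2n+1}\setminus\sigma_{2n}\text{ for all large }n\}.
\end{align*}
On $\Sigma_I$ the transfer matrices are bounded. They showed that $\Sigma_{II}$ and $\Sigma_{III}$ are uncountable dense subsets of $\Sigma$, and that on these two sets, for large $n$,
\begin{equation}\label{old}
e^{c_1\gamma\sqrt n}\le\|T_{\pm n}(E)\|\le e^{c_2\gamma\sqrt n}.
\end{equation}
Here $\gamma=\gamma(E)>0$ is the limit of $2^{-n}\log|t_{2n-1}|$ on $\Sigma_{II}$ and of $2^{-n}\log|t_{2n}|$ on $\Sigma_{III}$. They deduced that $\ld_\mu=0$ on $\Sigma_{II}$ and $\ld_\mu\ge1$ on $\Sigma_I\cup\Sigma_{III}$, with the better bound $\ld_\mu\ge2$ on $\Sigma_{III}\cap\{\pm\lambda\}$. They suggested that $\mu$ is multifractal and asked for its local dimensions at all other energies. We answer this question.

\subsection{Main results}

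We begin with the sharp form of \eqref{old} and its converse.

\begin{thm}\label{main-norm}
For every $E\in\Sigma$ there is $\Gamma(E)\in[0,\infty)$ such that
$$
\liminf_{n\to\infty}\frac{\log\|T_{\pm n}(E)\|}{\sqrt n}=\frac{\Gamma(E)}{\sqrt3},\qquad
\limsup_{n\to\infty}\frac{\log\|T_{\pm n}(E)\|}{\sqrt n}=\sqrt3\,\Gamma(E).
$$
We have $\Gamma=\gamma$ on $\Sigma_{II}$, $\Gamma=\gamma/\sqrt2$ on $\Sigma_{III}$, and $\Gamma=0$ elsewhere.
\end{thm}

For the local dimensions, four more energies have to be set apart. Define
$$
\Sigma_0=\{\pm1\pm\sqrt{1+\lambda^2}\},\qquad
\Sigma_*=\Sigma\setminus(\Sigma_0\cup\Sigma_{II}\cup\Sigma_{III}),
$$
and write $\mathbf d(E)=(\ld_\mu(E),\ud_\mu(E))$. The following is our main result.

\begin{thm}\label{main-spectrum}
Let $\lambda\ne0$.

{\rm (i)} We have $\mathbf d=(0,0)$ on $\Sigma_{II}$, $\mathbf d=(2,4)$ on $\Sigma_{III}$, and $\mathbf d=(\frac12,\frac12)$ on $\Sigma_0$. These three sets have Hausdorff dimension zero.

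{\rm (ii)} The range of $\mathbf d$ on $\Sigma_*$ is
$$
\Delta=\{(\alpha,\beta):0\le\alpha\le1,\ 2-\alpha\le\beta\le4\}.
$$
For every $(\alpha,\beta)\in\Delta$ and every open interval $O$ meeting $\Sigma$,
$$
\dim_H\{E\in\Sigma\cap O:\mathbf d(E)=(\alpha,\beta)\}
=\min\Big\{\frac{\alpha}{2-\alpha},\frac{4-\beta}{3\beta}\Big\},
$$
and this set has packing dimension one.
\end{thm}

\begin{cor}\label{cor}
The range of $\ld_\mu$ on $\Sigma$ is $[0,1]\cup\{2\}$, and that of $\ud_\mu$ is $\{0,\frac12\}\cup[1,4]$. For $\alpha\in[0,1]$ and $\beta\in[1,4]$,
$$
\dim_H\{\ld_\mu=\alpha\}=\frac{\alpha}{2-\alpha},\qquad
\dim_H\{\ud_\mu=\beta\}=\frac{4-\beta}{3\beta}.
$$
\end{cor}

\begin{remark}
(i) These spectra do not depend on $\lambda$. They are strictly convex, whereas the Legendre transform of an $L^q$-spectrum is concave. So the multifractal formalism fails for $\mu$.

(ii) The case $(\alpha,\beta)=(1,1)$ contains the theorem of \cite{LL}.
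\end{remark}

Theorem \ref{main-spectrum} rests on a formula for $\mathbf d(E)$ at each energy. Put
$$
a_n=t_n^2-t_{n+1}-2 .
$$
For $E\in\Sigma\setminus\Sigma_0$, a level $n\ge1$ with $|t_n(E)|\le2$ is called \emph{regular} if $a_n(E)\le4$, and \emph{resonant} if $a_n(E)>4$. An \emph{excursion} is a maximal progression $j_0,j_0+2,j_0+4,\dots$ of resonant levels. It is \emph{even} or \emph{odd} according to the parity of $j_0$. The \emph{size} of a finite excursion with first level $j_0$ and last level $j$ is
$$
\log a_j(E)\Big/\log\sum_{0\le k\le2^{j_0}}\|T_k(E)\|^2 .
$$
Let $\tev(E)$ and $\tod(E)$ be the upper limits, in $[0,\infty]$, of the sizes of the even and of the odd finite excursions. The upper limit of a finite family is taken to be $0$.

\begin{thm}\label{main-formula}
For every $E\in\Sigma_*$,
$$
\ld_\mu(E)=\frac1{1+\tev},\qquad
\ud_\mu(E)=\max\Big\{\frac{1+2\tev}{1+\tev},\ \frac{2+4\tod}{2+\tod}\Big\},
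$$
where the fractions are extended to $\infty$ by continuity.
\end{thm}

The same analysis describes the power-law growth of the transfer matrices over the substitution words. Let
$$
\kappa(E)=\limsup_{n\to\infty}\frac{\log\|T_{2^n}(E)\|}{\log2^n}.
$$

\begin{thm}\label{main-power}
For every $\tau\in[0,\infty]$, the set $\{E\in\Sigma:\kappa(E)=\tau\}$ is dense in $\Sigma$ and has Hausdorff dimension $1/(1+2\tau)$.
\end{thm}

The table below covers the whole spectrum. The set $\Sigma_I$ is part of $\Sigma_*$, and $\mathbf d=(1,1)$ on it.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Energies&$\log\|T_n(E)\|$&$(\ld_\mu,\ud_\mu)$&$\dim_H$\\ \hline
$\Sigma_0$&$\log n+O(1)$&$(1/2,1/2)$&$0$\\ \hline
$\Sigma_{II}$&of order $\sqrt n$&$(0,0)$&$0$\\ \hline
$\Sigma_{III}$&of order $\sqrt n$&$(2,4)$&$0$\\ \hline
$\Sigma_*$&$o(\sqrt n)$&all of $\Delta$&$1$\\ \hline
\end{tabular}
\end{center}
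\medskip

\subsection{Ideas of the proof}

In a suitable inner product, changing the sign of the potential conjugates the transfer matrices by a quarter turn. Because of this symmetry, all solutions have comparable $\ell^2$ norms at a regular level. It follows that $\mu(B(E,\ell))$ is comparable to $\ell$, where $\ell$ is the energy scale of that level. So only excursions can move the local dimensions away from $1$.

Suppose that an excursion starts at scale $\ell$ and reaches a level $j$ with $a_j=R$ large. Ignore powers of $\log R$. Then $E$ lies in a cluster of spectrum of diameter $\ell/R$, isolated by gaps of length at least $\ell/\sqrt R$. The mass of this cluster is $\ell$ if $j$ is even and $\ell/R^2$ if $j$ is odd. The excursion ends at $j$ exactly when $E$ lies in the central part of the cluster, which has mass $\ell/R^2$ and lies within $\ell/R^2$ of a zero of $t_j$. This gives Theorem \ref{main-formula}.

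Thus large excursions correspond to good approximations by type-I energies, and the dimension formulas follow the pattern of the Jarn\'ik--Besicovitch theorem. For the lower bound we alternate long stretches of nearly Chebyshev dynamics, as in \cite{LL}, with excursions of prescribed parity and size. The size can be prescribed because, just after a high excursion, the curve $(t_n,a_n)$ is close to one fixed segment, whatever happened before.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$. Constants may depend on $\lambda$, and are uniform for energies in a compact subset of the open set $\OO$ defined in Section \ref{sec-pre}.

Section \ref{sec-pre} collects the tools. Section \ref{sec-bounded} treats the levels with bounded $a_n$ and the set $\Sigma_0$. In Section \ref{sec-exc} we study excursions and prove Theorem \ref{main-norm}. Theorem \ref{main-formula} is proved in Section \ref{sec-loc}, and the remaining results in Section \ref{sec-dim}.

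\section{Preliminaries}\label{sec-pre}

\subsection{Basic definitions}

Let $\overline T_k$ be the transfer matrices of the potential $-\lambda w$, and put $A_n=T_{2^n}$, $B_n=\overline T_{2^n}$. Then $T_{2^n+k}=\overline T_kA_n$ for $0\le k\le2^n$, and
$$
A_{n+1}=B_nA_n,\qquad B_{n+1}=A_nB_n .
$$
By \cite{AP,B}, we have $t_1=E^2-\lambda^2-2$, $t_2=(E^2-\lambda^2)^2-4E^2+2$, and $t_{n+2}=t_n^2(t_{n+1}-2)+2$ for $n\ge1$. By \cite{LQ}, the sets $\sigma_n\cup\sigma_{n+1}$ decrease and
\begin{equation}\label{spec}
\Sigma=\bigcap_{n\ge1}(\sigma_n\cup\sigma_{n+1}).
\end{equation}
In particular, an energy lying in infinitely many $\sigma_n$ belongs to $\Sigma$.

Put $b_n=2-t_{n+1}$. Then $a_1=4\lambda^2$, and the recurrence becomes
\begin{equation}\label{rec}
b_n=4+a_n-t_n^2,\qquad a_{n+1}=a_nb_n,\qquad b_{n+1}=t_n^2b_n .
\end{equation}
Up to sign, $a_n$ is the deviation used in \cite{LL}; it also appears in \cite{LQY}. Note that $a_{n+1}\le a_n(4+a_n)$ if $a_n\ge0$.

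Let $\OO=\{E\in\R:t_2(E)<2\}$. On $\OO$ we have $a_2>0$, and $a_n,b_n\ge0$ for all $n$. The four points of $\Sigma_0$ are the zeros of $t_2-2$, and they are simple. There $t_n=2$ for $n\ge2$, so $\Sigma_0\subset\Sigma$. Since $b_1>0$ on $\sigma_1$, \eqref{spec} gives $\Sigma\setminus\Sigma_0=\Sigma\cap\OO$.

\subsection{A normal form for $A_n$ and $B_n$}

Write
$$
U=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
W=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
e_\pm=\begin{pmatrix}1\\\pm1\end{pmatrix}.
$$
Since $UM_kU=M_k^{-1}$, we have $T_{-n}=UT_nU$. The next lemma refines the formulas for $A_n-B_n$ in \cite{DP,LQY}.

\begin{lemma}\label{normal}
Let $E\in\OO$. Put $U_n=U$ for odd $n$, $U_n=(A_2-B_2)/\sqrt{a_2}$ for even $n$, and $J=U_1U_2$. There is an inner product on $\R^2$, continuous in $E$ and inducing the usual area, in which $U_1,U_2$ are anticommuting reflections and $J$ is a quarter turn. For $n\ge1$,
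\begin{equation}\label{form}
A_n=\tfrac12(t_n\Id+y_nJ+z_nU_n),\qquad B_n=\tfrac12(t_n\Id+y_nJ-z_nU_n),
\end{equation}
where $y_n^2=b_n$ and $z_n^2=a_n$.
\end{lemma}

\begin{proof}
The matrix $A_n-B_n$ has trace $0$ and determinant $-a_n$, so its square is $a_n\Id$. One computes $A_1-B_1=-2\lambda U$. Hence $A_2-B_2=-2\lambda(B_1U-UB_1)$ anticommutes with $U$. So $U_1,U_2$ are anticommuting involutions and generate a group of order $8$. Average the Euclidean inner product over this group and normalize the area.

The matrices $U_1,U_2,J$ are an orthogonal basis of the traceless matrices for the form $\tr(XY)$. For this form, $A_1+B_1$ is orthogonal to $A_1-B_1$ and to $B_1A_1-A_1B_1$. This gives \eqref{form} for $n=1$. If \eqref{form} holds for $n$, then $B_nA_n$ and $A_nB_n$ are
$$
\tfrac14\big((t_n^2-y_n^2-z_n^2)\Id+2t_ny_nJ\pm2y_nz_nJU_n\big),
$$
and $JU_n=\pm U_{n+1}$. The values of $z_n^2$ and $y_n^2$ follow from $\det(A_n-B_n)=-a_n$ and $\det A_n=1$.
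\end{proof}

We denote the corresponding norms by $|\cdot|_E$ and $\|\cdot\|_E$. By \eqref{form}, conjugation by $J$ exchanges $A_n$ and $B_n$. Therefore $\overline T_{2k}=JT_{2k}J^{-1}$, and
\begin{equation}\label{square}
A_{n+1}=-(JA_n)^2=\Id+y_nJA_n,\qquad
\|A_n\|_E=\tfrac12\big(\sqrt{4+a_n}+\sqrt{a_n}\big).
\end{equation}

\subsection{Gram matrices}

For $v\in\R^2$, let $\psi$ be the solution at energy $E$ with $\vec\psi_0=v$, and set
$$
G_L(v)=\sum_{k=1}^L\psi_k^2,\qquad Q_n=G_{2^n}.
$$
We identify quadratic forms with symmetric matrices, and write $\lambda_{\min}$ for the least eigenvalue. For $E\in\OO$, the form $Q_n$ is comparable to
$$
\widetilde Q_n(v)=\sum_{0\le k<2^{n-1}}|T_{2k}v|_E^2,
$$
which satisfies the exact recursion
\begin{equation}\label{Qrec}
\widetilde Q_{n+1}(v)=\widetilde Q_n(v)+\widetilde Q_n(JA_nv).
\end{equation}
Let $q_n=q_n(E)$ be the trace of $\widetilde Q_n$ in the inner product of Lemma \ref{normal}. Then $q_n$ increases, $q_n\asymp\sum_{0\le k\le2^n}\|T_k\|^2$, and
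\begin{equation}\label{qrec}
q_n\ge2^n,\qquad a_n\lambda_{\min}(Q_n)\lesssim q_{n+1}\le(1+\|A_n\|_E^2)\,q_n .
\end{equation}
Derivatives below are taken with respect to the energy.

\begin{lemma}\label{deriv}
Let $E,\tilde E\in\OO$.

{\rm (i)} $A_n'=-A_nWQ_n$; this holds at every real energy. Moreover
$$
\|A_n'\|+\|B_n'\|\lesssim\sqrt{1+a_n}\,q_n,\qquad |t_n'|+|a_n'|\lesssim(1+a_n)q_n .
$$

{\rm (ii)} If $|\tilde E-E|\le1/q_n(E)$, then $q_i(\tilde E)\asymp q_i(E)$ and $1+a_i(\tilde E)\asymp1+a_i(E)$ for all $i\le n$.

{\rm (iii)} If $|t_n|\le1$ and $a_n\ge1$, then
\begin{equation}\label{slope}
|t_n'|\asymp a_n^{1/2}Q_n(g_1)+a_n^{-1/2}Q_n(g_2),
\end{equation}
where $g_1,g_2$ is a suitably ordered orthonormal eigenbasis of $U_{n+1}$. Up to order, $e_+,e_-$ are parallel to $g_1,g_2$ if $n$ is even, and to $g_1+g_2,g_1-g_2$ if $n$ is odd.
\end{lemma}

\begin{proof}
Put $\Pi_i=T_i(E)^t\,{\rm diag}(1,0)\,T_i(E)$, so that $Q_n=\sum_{0\le i<2^n}\Pi_i$. We have $M_k(\tilde E)=M_k(E)(\Id-(\tilde E-E)W{\rm diag}(1,0))$, and $X^{-1}W=WX^t$ for $X\in{\rm SL}(2,\R)$. Hence
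$$
T_k(E)^{-1}T_k(\tilde E)=(\Id-(\tilde E-E)W\Pi_{k-1})\cdots(\Id-(\tilde E-E)W\Pi_0).
$$
Differentiation gives the formula for $A_n'$. The same formula holds for $B_n$, with a Gram matrix of norm $\asymp q_n$. Since $a_n=t_n^2-\tr(B_nA_n)-2$, (i) follows. For $k\le2^n$ the product above has determinant $1$ and norm at most $\exp(|\tilde E-E|\tr Q_n)$. Under the hypothesis of (ii) this gives $\|T_k(\tilde E)\|\asymp\|T_k(E)\|$, which proves (ii).

For (iii), use a positively oriented orthonormal eigenbasis of $U_{n+1}$, kept fixed at the given energy. Both $J$ and $U_n$ are antidiagonal in it. So
$$
A_n=\begin{pmatrix}t_n/2&\xi_1\\\xi_2&t_n/2\end{pmatrix},\qquad
\xi_1\xi_2=\frac{t_n^2}4-1\in[-1,-\tfrac34],
$$
and $\max|\xi_i|=\frac12(\sqrt{a_n}+\sqrt{b_n})\asymp\sqrt{a_n}$. By (i), $t_n'=-\xi_1Q_n(g_1)+\xi_2Q_n(g_2)$. The two terms have the same sign, which gives \eqref{slope}. The last assertion holds because $e_\pm$ are the eigenvectors of $U_1$.
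\end{proof}

\subsection{Poisson integrals}

Define
$$
\PP(E,r)=\int\frac{r^2\,d\mu(x)}{(x-E)^2+r^2}.
$$
If $E$ is moved by at most $Mr$ and $r$ is changed by a factor at most $M$, where $M\ge2$, then $\PP$ changes by a factor at most $M^{O(1)}$. We use this without further mention. For $r>0$ and $0<\rho\le\ell$,
\begin{equation}\label{ball}
\PP(E,r)-2(r/\rho)^2\PP(E,\ell)\le\mu(B(E,\rho))\le2\PP(E,\rho).
\end{equation}
The first inequality holds because $r^2/x^2\le2(r/\rho)^2\ell^2/(x^2+\ell^2)$ for $|x|\ge\rho$.

The next lemma is a version of the Jitomirskaya--Last inequality \cite{JL}, with the length scale of Killip, Kiselev and Last \cite{KKL}. We include its short proof.

\begin{lemma}\label{poisson}
Let $E\in\R$, $L\ge2$ and $r=(\det G_L)^{-1/2}$. Then, with absolute constants,
$$
\PP(E,r)\asymp\frac1{G_L(e_+)}+\frac1{G_L(e_-)} .
$$
\end{lemma}

\begin{proof}
Since $H_\lambda$ commutes with the reflection $n\mapsto1-n$, we have $\mu=\mu_++\mu_-$, where $\mu_\pm$ is the spectral measure of $\delta_1$ for the operator $H_\pm$ on $\ell^2(\{1,2,\dots\})$ with boundary condition $\psi_0=\pm\psi_1$. Fix a sign and put $e=e_\pm$, $u=(H_\pm-E-ir)^{-1}\delta_1$ and $m=u_1$. Then $u$ is the solution at energy $E+ir$ with initial vector $me-(0,1)^t$, and $\im m=r\|u\|^2$.

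Let $\psi$ be the solution at energy $E$ with the same initial vector. By variation of constants,
$$
u_k=\psi_k+ir\sum_{1\le l<k}(\phi_k\chi_l-\phi_l\chi_k)u_l,
$$
where $\phi,\chi$ are real solutions at $E$ with Wronskian $1$. By Lagrange's identity, the kernel has Hilbert--Schmidt norm $(\det G_L)^{1/2}=1/r$ on $\{1,\dots,L\}$. Hence
$$
\frac{4\im m}r\ge\sum_{k=1}^L|\psi_k|^2\ge G_L(e)(\im m)^2+\frac{\det G_L}{G_L(e)} .
$$
So $Y=rG_L(e)\im m$ satisfies $4Y\ge Y^2+1$, and $Y\asymp1$. Finally, $r\im m$ is the contribution of $\mu_\pm$ to $\PP(E,r)$.
\end{proof}

\section{Bounded levels; the energies in $\Sigma_0$}\label{sec-bounded}

\subsection{Levels with bounded $a_n$}

\begin{prop}\label{round}
Let $E\in\OO$ and $a_n(E)\le M$. With constants depending also on $M$, we have $Q_{n+2}(v)\asymp q_n|v|^2$. If moreover $E\in\Sigma$, then
$$
\mu(B(E,1/q_n))\asymp\PP(E,1/q_n)\asymp1/q_n .
$$
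\end{prop}

\begin{proof}
By \eqref{rec} and \eqref{qrec}, $q_{n+i}\asymp q_n$ for each fixed $i$. We work in the inner product of Lemma \ref{normal}. Choose a unit vector $u$ with $\widetilde Q_n(v)\ge\frac12q_n\langle u,v\rangle^2$ for all $v$, and put $X=JA_n$. By \eqref{Qrec} and \eqref{square},
$$
\widetilde Q_{n+2}(v)\ge\tfrac12q_n\big(\langle u,v\rangle^2+\langle u,Xv\rangle^2+\langle u,JX^2v\rangle^2\big).
$$
Let $v$ be a unit vector. If the first two terms vanish, then $v$ is an eigenvector of $X$ orthogonal to $u$, so $JX^2v$ is a nonzero multiple of $u$. Thus the bracket never vanishes. As $X$ ranges over a compact subset of ${\rm SL}(2,\R)$, the bracket is bounded below. This proves the first claim, and Lemma \ref{poisson} gives $\PP(E,1/q_n)\asymp1/q_n$.

It remains to bound the mass of the ball from below when $E\in\Sigma$. We use a Gordon-type argument. If $|t_{i+1}|\le2$, then $|y_i|\le2$, and \eqref{square} gives $|v|_E\le|A_{i+1}v|_E+2|A_iv|_E$. By \eqref{spec}, this holds for at least one of any two consecutive $i$. So for $N\ge3$, \eqref{Qrec} gives
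$$
Q_{n+2+N}(v)\gtrsim q_n\sum_{i=n+2}^{n+1+N}|A_iv|^2\gtrsim Nq_n|v|^2,
$$
with constants independent of $N$. Let $r=(\det Q_{n+2+N})^{-1/2}$. By Lemma \ref{poisson},
$$
\PP(E,r)\gtrsim r^2\lambda_{\min}(Q_{n+2+N})\gtrsim Nr^2q_n .
$$
Apply \eqref{ball} with $\rho=\ell=1/q_n$. The subtracted term is $O(r^2q_n)$. For a large fixed $N$ we get $\mu(B(E,1/q_n))\ge r^2q_n\gtrsim1/q_n$.
\end{proof}

\subsection{The energies in $\Sigma_0$}

\begin{prop}\label{edge}
If $E\in\Sigma_0$, then $\|T_n(E)\|\asymp n$ for $n\ge1$, and $\mu(B(E,r))\asymp r^{1/2}$ for small $r$.
\end{prop}

\begin{proof}
As $t_2=t_3=2$, the matrices $A_2-\Id$ and $B_2-\Id$ are nilpotent and their product has trace zero. Hence they are linearly dependent, and $A_3=B_3=\Id+Z$, where their sum $Z$ is nilpotent. The words of length $4$ defining $A_2,B_2$ are palindromes, so $UA_2U=A_2^{-1}$ and $UB_2U=B_2^{-1}$. Thus $UZU=-Z$. If $Z$ were zero, Lemma \ref{deriv}(i) would give $t_3'=0$, whereas $t_3'=t_1^2t_2'=(4+4\lambda^2)t_2'\ne0$. So we can write $\{e_+,e_-\}=\{e,\hat e\}$ with $Ze=0$ and $Z\hat e=ce$, $c\ne0$.

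For $0\le i<8$, the matrix $T_{8k+i}$ is $T_iA_3^k$ or $\overline T_iA_3^k$. Hence $\|T_n\|\asymp n$. The solution $\phi$ starting from $e$ is bounded, with $\phi_{8k+1}=1$. The solution $\chi$ starting from $\hat e$ satisfies $\chi_k=\frac c8k\phi_k+O(1)$. Therefore
$$
G_L(e)\asymp L,\quad G_L(\hat e)\asymp L^3,\quad
\det G_L\asymp\sum_{1\le l<k\le L}(\phi_k\chi_l-\phi_l\chi_k)^2\asymp L^4 .
$$
Lemma \ref{poisson} gives $\PP(E,r)\asymp r^{1/2}$ for small $r$. Now use \eqref{ball} with $\rho=\ell$ and with $r/\rho$ a small constant.
\end{proof}

\section{Excursions}\label{sec-exc}

\subsection{The trace orbit}

\begin{lemma}\label{orbit}
Let $E\in\Sigma\cap\OO$.

{\rm (i)} If $j$ is resonant, then $a_j\le b_j\le2a_j$, $t_{j+1}<-2$ and $t_j^2\le4/a_j$. Either $j+2$ is resonant, and then
\begin{equation}\label{double}
1\le b_{j+1}\le3,\qquad a_j^2\le a_{j+2}\le6a_j^2,
\end{equation}
or $j+2$ is regular, and then $t_j^2\le4/a_j^3$.

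{\rm (ii)} If $n$ is the first level of an excursion, or if neither $n$ nor $n-1$ is resonant, then $a_n\lesssim1$.

{\rm (iii)} $E$ has an infinite even (odd) excursion if and only if $E\in\Sigma_{II}$ ($E\in\Sigma_{III}$).
\end{lemma}

\begin{proof}
(i) By \eqref{rec}, $4<a_j\le b_j\le2a_j$, so $t_{j+1}<-2$. By \eqref{spec}, $|t_{j+2}|\le2$, that is, $t_j^2b_j\le4$. In particular $|t_j|<1$. If $j+2$ is resonant, then likewise $|t_{j+2}|<1$. Both cases now follow from $a_{j+2}=a_jb_jb_{j+1}=a_jb_j^2t_j^2$.

(ii) We may assume $n\ge3$. If $n$ is a first level, then $n-2$ is not resonant, and by (i) neither is $n-1$. So in both cases \eqref{spec} shows that one of $n-2,n-1,n$ is regular. Use $a_{i+1}\le a_i(4+a_i)$.

(iii) One direction follows from (i). Conversely, let $|t_j|\le2<|t_{j+1}|$ for all large $j$ of one parity. For these $j$ we have $b_j>4$, so $a_j>0$ and $t_j^2=b_{j+1}/b_j<1$. Then $b_{j+1}=2-t_{j+2}\ge1$ and $a_{j+2}\ge4a_j$. So these levels are eventually resonant.
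\end{proof}

The next lemma is the existence argument of \cite{LQY} in one-dimensional form.

\begin{lemma}\label{nest}
Let $I\subset\OO$ be a compact interval with $t_n(I)\supset[-1,1]$. There is $E\in I\cap\Sigma$ such that $|t_{n+2i}(E)|\le1$ and $a_{n+2i+2}(E)\ge3a_{n+2i}(E)$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Shrink $I$ so that $t_n(I)=[-1,1]$. The function $t_{n+2}=2-t_n^2(4+a_n-t_n^2)$ equals $2$ where $t_n=0$, and is at most $-1$ where $t_n=1$. So $t_{n+2}$ maps a compact subinterval onto $[-1,1]$. There $b_n\ge3$ and $b_{n+1}\ge1$, so $a_{n+2}\ge3a_n$. Iterate and intersect.
\end{proof}

\subsection{The spectrum near a resonant level}

Let $E\in\Sigma\cap\OO$, and let $j$ be a level of an excursion with first level $j_0$. We associate with $(E,j)$ the numbers
$$
R=a_j(E),\qquad \ell=1/q_{j_0}(E),
$$
and call $\ell$ the \emph{initial scale}. By \eqref{double},
\begin{equation}\label{length}
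2^{(j-j_0)/2}\le\log R .
\end{equation}
Write $X\preceq Y$ if $X\le(\log R)^CY$, and $X\approx Y$ if $X\preceq Y\preceq X$. We assume $R\ge R_*$, where the constant $R_*$ is so large that $j\ge j_0+2$ and that every power of $\log R$ occurring below is less than $R^{1/10}$.

A compact interval in $\OO$ is an \emph{$\epsilon$-seed of level $m$} if $2-\epsilon\le t_m\le2$ and $0\le a_m\le1$ on it, and $a_m$ takes the values $0$ and $1$ at its two endpoints.

\begin{prop}\label{cluster}
There is an interval $\II=B(E,\rho)$, with $\rho\approx\ell R^{-1/2}$, that has the following properties.

{\rm (i)} On $\II$ we have $|t_j|\le1$, $a_j\asymp R$, and
$$
\lambda_{\min}(Q_j)\gtrsim\frac1\ell,\qquad q_{j+2}\gtrsim\frac{R^2}\ell,\qquad
\frac{\sqrt R}\ell\lesssim|t_j'|\preceq\frac{\sqrt R}\ell .
$$
The polynomial $t_j$ has exactly one zero $\zeta$ in $\II$.

{\rm (ii)} Let $\tilde E\in\II\cap\Sigma$. The levels $j_0+2,j_0+4,\dots,j$ belong to an excursion of $\tilde E$ with initial scale $\asymp\ell$, and $|\tilde E-\zeta|\lesssim\ell/R$. If $j+2$ is resonant for $\tilde E$, then $|\tilde E-\zeta|\approx\ell/R$. If it is regular, then
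$$
|\tilde E-\zeta|\lesssim\ell/R^2,\qquad q_{j+2}(\tilde E)\approx R^2/\ell .
$$

{\rm (iii)} Within distance $O(\ell/R)$ of $E$, the interval $\II$ contains an $O(R^{-2})$-seed of level $j+2$, and an energy $E_*\in\Sigma$ for which all of $j,j+2,j+4,\dots$ are resonant.
\end{prop}

\begin{proof}
(i) Put $j_1=j_0+2$. We consider only energies in $B(E,\ell R^{-1/2})$. By Lemmas \ref{orbit}(ii) and \ref{deriv} and Proposition \ref{round}, they satisfy
\begin{equation}\label{start}
a_{j_1}\lesssim1,\qquad q_{j_1}\asymp\lambda_{\min}(Q_{j_1})\asymp1/\ell,\qquad |t_{j_1}'|+|a_{j_1}'|\lesssim1/\ell .
\end{equation}
Let $\II_0$ be the largest interval of such energies containing $E$ on which
\begin{equation}\label{boot}
|t_i|\le1,\qquad |\log(a_i/a_i(E))|\le1\qquad(i=j_1,j_1+2,\dots,j).
\end{equation}
For these $i$ we have $a_i(E)>16$ and $|t_i(E)|\le\frac12$. So $a_i>4$ on $\II_0$.

Put $D_i=|t_i'|+|a_i'|/a_i$. On $\II_0$, \eqref{rec} gives $a_i\le b_i\le2a_i$ and $|b_i'|\le b_iD_i$. If $i<j$, then also $1\le b_{i+1}=t_i^2b_i\le3$. Therefore
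$$
|t_{i+2}'|=|b_{i+1}'|\le(2\sqrt{6a_i}+3)D_i,\qquad
\frac{|a_{i+2}'|}{a_{i+2}}\le2D_i+|b_{i+1}'| ,
$$
and $D_{i+2}\le15\sqrt{a_i}\,D_i$. As $a_{i+2}\ge a_i^2$, the quotient $D_i/\sqrt{a_i}$ grows by a factor at most $15$ at each step. By \eqref{start} and \eqref{length}, there is $P=(\log R)^C$ such that
\begin{equation}\label{Dbound}
D_i\le P\sqrt R/\ell\quad\text{on }\II_0\qquad(i=j_1,j_1+2,\dots,j).
\end{equation}
Put $\rho=\ell/(3P\sqrt R)$. By \eqref{Dbound}, the inequalities \eqref{boot} are strict on $\II_0\cap B(E,\rho)$. Hence $\II=B(E,\rho)\subset\II_0$.

On $\II$ we have $\lambda_{\min}(Q_j)\ge\lambda_{\min}(Q_{j_1})\gtrsim1/\ell$. This gives the lower bound for $|t_j'|$ by \eqref{slope}, and that for $q_{j+2}$ by \eqref{qrec}, since $a_{j+1}\asymp R^2$. Thus $t_j$ is strictly monotone on $\II$. As $|t_j(E)|\le2/\sqrt R$, it vanishes at distance $O(\ell/R)$ from $E$, inside $\II$.

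(ii) The levels in question are resonant for $\tilde E$ by \eqref{boot}. Since $a_{j_1}\lesssim1$, \eqref{double} shows that their excursion starts $O(1)$ levels before $j_1$, with bounded $a_i$ in between. So its initial scale is $\asymp\ell$. By (i),
\begin{equation}\label{linear}
|x-\zeta|\sqrt R/\ell\lesssim|t_j(x)|\preceq|x-\zeta|\sqrt R/\ell\qquad(x\in\II).
\end{equation}
By Lemma \ref{orbit}(i), $|t_j(\tilde E)|\asymp R^{-1/2}$ if $j+2$ is resonant, and $|t_j(\tilde E)|\lesssim R^{-3/2}$ if it is regular. This gives the bounds for $|\tilde E-\zeta|$.

It remains to bound $q_{j+2}(\tilde E)$ from above in the regular case. By the Cayley--Hamilton theorem,
$$
A_{j+2}=\Id+t_jZ,\qquad Z=(t_{j+1}-1)A_j+B_j-t_j\Id .
$$
Here $\|Z\|\lesssim R^{3/2}$. By \eqref{slope} and \eqref{Dbound}, $q_j\preceq R/\ell$ and $|t_{j+1}'|=|b_j'|\preceq R^{3/2}/\ell$. So Lemma \ref{deriv}(i) gives $\|Z'\|\preceq R^{5/2}/\ell$. Since $A_{j+2}(\tilde E)$ is bounded, the same lemma yields
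$$
q_{j+2}\lesssim\|A_{j+2}'\|\le|t_j'|\,\|Z\|+|t_j|\,\|Z'\|\preceq R^2/\ell .
$$

(iii) Move to the right from $\zeta$. By \eqref{linear}, $a_{j+2}=a_jb_j^2t_j^2$ first reaches $1$ within distance $O(\ell/R^2)$. Up to that point, $2-t_{j+2}=a_{j+2}/a_{j+1}=O(R^{-2})$. This gives the seed. Similarly, $b_{j+1}=t_j^2b_j$ reaches $3$ within distance $O(\ell/R)$, so $t_{j+2}$ covers $[-1,1]$ there. Lemma \ref{nest} gives $E_*$.
\end{proof}

\subsection{Proof of Theorem \ref{main-norm}}

Here constants may depend on $E$. Since $\|T_{-n}\|=\|T_n\|$, we consider $n>0$. Proposition \ref{edge} covers $\Sigma_0$.

Let $E\in\Sigma_*$. All its excursions are finite, so the last regular level $m(n)\le n$ tends to infinity with $n$. By Lemma \ref{orbit}, $\log(4+a_n)\lesssim2^{(n-m(n))/2}=o(2^{n/2})$. Then \eqref{qrec} gives $\log q_n=o(2^{n/2})$, and so $\log\|T_k\|=o(\sqrt k)$.

Now let $E$ have an infinite excursion. Let $j$ run through its levels and put $N=2^j$. By \eqref{double}, there is $\Gamma>0$ with $\log a_j=2\Gamma\sqrt N+O(1)$. Since $|t_{j+1}|\asymp a_j$, we have $\Gamma=\gamma$ for even $j$ and $\Gamma=\gamma/\sqrt2$ for odd $j$. Put $\Lambda(k)=\log\|T_k\|$. Up to $O(1)$,
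\begin{equation}\label{four}
\Lambda(N)=\Lambda(3N)=\Gamma\sqrt N,\qquad \Lambda(2N)=\Lambda(4N)=2\Gamma\sqrt N .
\end{equation}
Three of these values come from \eqref{square}. For $\Lambda(3N)$, the upper bound follows from $T_{3N}=B_j^2A_j=t_jA_{j+1}-A_j$, and the lower bound from $A_{j+2}=A_jT_{3N}$. By \eqref{slope} and Proposition \ref{cluster}(i),
\begin{equation}\label{inside}
|T_kg_1|\le N^C,\qquad \Lambda(k)\le\Gamma\sqrt N+O(\log N)\qquad(0\le k\le N).
\end{equation}

\smallskip
\noindent{\bf Claim.} Up to errors $O(\log N)$,
\begin{align}
&\Lambda(N+k)=\Lambda(3N+k)=\Gamma\sqrt N+\Lambda(k)&&(0\le k\le N),\label{add}\\
&\Gamma\sqrt N\le\Lambda(k)\le2\Gamma\sqrt N&&(N\le k\le4N).\label{between}
\end{align}

We may take $N$ large. The norms $\|T_{N+k}\|$ and $\|T_{3N+k}\|$ are comparable to $\|T_kX\|$, with $X=JA_j$ and $X=T_{3N}$ respectively. In both cases $\|A_jX\|\asymp\|A_j\|\|X\|$ by \eqref{four}. So there is a unit vector $v$ such that $u=Xv/\|X\|$ satisfies $|A_ju|\gtrsim\|A_j\|$. Since $|u|\le1$ and $|A_jg_1|\le N^C$, we get $|\det(u,g_1)|\gtrsim1$. It follows that
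$$
\|T_k\|\lesssim|T_ku|+|T_kg_1|,\qquad 1\lesssim|T_ku|\,|T_kg_1| .
$$
With \eqref{inside} this gives $\|T_k\|\lesssim N^{2C}|T_ku|$, and \eqref{add} follows. The upper bound in \eqref{between} is \eqref{inside} for $4N$. The lower bound follows from \eqref{add} outside $[2N,3N]$, and from $\|T_{2N+k}\|\ge\|T_{2N}\|/\|\overline T_k\|$ and \eqref{inside} on $[2N,3N]$. This proves the claim.

\smallskip
We deduce by induction on $j$ that
$$
\Gamma\sqrt{k/3}-O(\log^2N)\le\Lambda(k)\le\Gamma\sqrt{3k}+O(\log^2N)\qquad(0\le k<4N).
$$
Let $N\le k<4N$. If $k\ge4N/3$, the upper bound follows from \eqref{between}. Otherwise $k=N+l$ with $l<N/3$, and we use \eqref{add} and $\sqrt N+\sqrt{3l}\le\sqrt{3k}$. If $k\le3N$, the lower bound follows from \eqref{between}. Otherwise $k=3N+l$, and we use \eqref{add} and $\sqrt N+\sqrt{l/3}\ge\sqrt{k/3}$.

The lower constant is attained along $k=3N$. For $k=N+N/4+\dots+2^{j_0}$ we have $k=4N/3+O(1)$, and \eqref{add} gives $\Lambda(k)=2\Gamma\sqrt N+O(\log^2N)$. So the upper constant is attained too. \hfill$\Box$

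\section{Local dimensions of the spectral measure}\label{sec-loc}

\subsection{The mass of a cluster}

We keep the setting of Proposition \ref{cluster}.

\begin{prop}\label{mass}
For a suitable constant $C$, and $C\ell/R\le r\le\rho$,
$$
\mu(B(E,r))\approx\begin{cases}\ell,&j\text{ even},\\ \ell/R^2,&j\text{ odd}.\end{cases}
$$
If $j$ is the last level of its excursion, then for both parities
$$
\mu(B(E,r))\approx\ell/R^2\qquad\text{for}\quad C\ell/R^2\le r\le(\log R)^{-C}\ell/R .
$$
\end{prop}

\begin{proof}
Take $E_*$ from Proposition \ref{cluster}(iii), and let $Q$ be the form $Q_{j+2}$ at $E_*$. We have $a_{j+2}(E_*)\asymp R^2$, and the initial scale at $E_*$ is $\asymp\ell$. Proposition \ref{cluster}(i) for $(E_*,j+2)$, together with \eqref{slope}, gives
$$
R\,Q(g_1)+R^{-1}Q(g_2)\preceq R/\ell .
$$
Also $\lambda_{\min}(Q)\gtrsim1/\ell$ and $\tr Q\gtrsim R^2/\ell$. Hence
$$
Q(g_1)\approx1/\ell,\qquad Q(g_2)\approx R^2/\ell,\qquad \det Q\approx R^2/\ell^2 .
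$$
By the last part of Lemma \ref{deriv}(iii), $\min Q(e_\pm)\approx1/\ell$ if $j$ is even, and $Q(e_\pm)\approx R^2/\ell$ if $j$ is odd. Since $|E-E_*|\lesssim\ell/R$, Lemma \ref{poisson} yields
\begin{equation}\label{Pmid}
\PP(E,\ell/R)\approx\ell\quad(j\text{ even}),\qquad \PP(E,\ell/R)\approx\ell/R^2\quad(j\text{ odd}).
\end{equation}

By Proposition \ref{cluster}(ii), $\mu(B(E,r))=\mu(\II)$ for $C\ell/R\le r\le\rho$. So the upper bounds follow from \eqref{Pmid}. For even $j$, use \eqref{ball} with $r=\ell/R$. Since $\PP(E,\ell)\asymp\ell$ by Proposition \ref{round}, the subtracted term is $\preceq\ell/R$. Thus $\mu(\II)\succeq\ell$. For odd $j$, note that $\zeta\in\Sigma$ and that $j+2$ is regular for $\zeta$. By Propositions \ref{round} and \ref{cluster}(ii),
$$
\mu(\II)\ge\mu\big(B(\zeta,1/q_{j+2}(\zeta))\big)\succeq\ell/R^2 .
$$

Finally, let $j+2$ be regular for $E$. By Proposition \ref{cluster}(ii), every point of $\Sigma\cap\II$ is at distance $O(\ell/R^2)$ or $\succeq\ell/R$ from $E$. So $\mu(B(E,r))$ is constant on the stated range of $r$. Since $R^2/\ell\lesssim q_{j+2}(E)\preceq R^2/\ell$, Proposition \ref{round} at level $j+2$ shows that this constant is $\approx\ell/R^2$.
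\end{proof}

\subsection{Proof of Theorem \ref{main-formula}}

We compute $\mathbf d$ on $\Sigma_{II}\cup\Sigma_{III}$ at the same time. Fix $E\in\Sigma\cap\OO$ and put
$$
f(s)=-\log\mu(B(E,e^{-s})),\qquad s_n=\log q_n .
$$
The function $f$ is nondecreasing, and we need the lower and upper limits of $f(s)/s$.

Call an excursion \emph{high} if $a_i\ge R_*$ at one of its levels. If neither $n$ nor $n-1$ belongs to a high excursion, then $a_n,a_{n+1}\lesssim1$. In that case Proposition \ref{round} and \eqref{qrec} give
\begin{equation}\label{flat}
f(s)=s+O(1)\qquad(s_n\le s\le s_{n+1}).
\end{equation}

Consider a high excursion with first level $j_0$. Put $L=s_{j_0}$, so that $f(L)=L+O(1)$. For its levels $i$ put $h_i=\log a_i$, so that $h_{i+2}=2h_i+O(1)$. Proposition \ref{mass} gives, for each of these levels with $a_i\ge R_*$, a plateau
\begin{equation}\label{plateau}
f=\begin{cases}L,&j_0\text{ even},\\L+2h_i,&j_0\text{ odd},\end{cases}
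\qquad\text{on }[L+h_i/2,\ L+h_i].
\end{equation}
If the excursion has a last level $j$, there is one more plateau:
\begin{equation}\label{lastplateau}
f=L+2h_j\qquad\text{on }[L+h_j,\ L+2h_j].
\end{equation}
In that case both $s_{j+2}$ and $f(s_{j+2})$ equal $L+2h_j+O(\log h_j)$. The values and endpoints in \eqref{plateau} and \eqref{lastplateau} hold up to $O(\log h_i)$ and $O(\log h_j)$, which is $O(\log s)$ on the plateau concerned. So the plateaus fill $[s_{j_0},s_{j+2}]$, or $[s_{j_0},\infty)$ for an infinite excursion, except for gaps of length $O(\log s)$. By monotonicity, $f(s)/s$ on a gap lies between its values at the two ends, up to $o(1)$ as $s\to\infty$.

If $E\in\Sigma_{II}$, then \eqref{plateau} gives $f(s)=O(\log s)$, so $\mathbf d(E)=(0,0)$. If $E\in\Sigma_{III}$, then $f(s)/s$ runs from $4+o(1)$ to $2+o(1)$ on each plateau, so $\mathbf d(E)=(2,4)$.

Let $E\in\Sigma_*$. For a high excursion put $\tau=h_j/L$; this is its size up to a factor $1+o(1)$. Up to $o(1)$, the infimum and supremum of $f(s)/s$ on $[s_{j_0},s_{j+2}]$ are
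$$
\frac1{1+\tau}\ \text{ and }\ \frac{1+2\tau}{1+\tau}\quad(j_0\text{ even}),\qquad
1\ \text{ and }\ \frac{2+4\tau}{2+\tau}\quad(j_0\text{ odd}).
$$
The sizes of the other excursions tend to zero. Together with \eqref{flat}, this proves the theorem. \hfill$\Box$

\section{Dimensions of the level sets}\label{sec-dim}

By \eqref{square} and Lemma \ref{orbit}, for $E\in\Sigma\cap\OO$,
\begin{equation}\label{kappa}
\kappa(E)=\limsup_{j\text{ resonant}}\frac{\log a_j(E)}{j\log2},
\end{equation}
because $\|A_j\|^2\asymp\|A_{j+1}\|\asymp a_j$ at a resonant level $j$.

\subsection{The upper bound}

\begin{prop}\label{upper}
We have $\dim_H(\Sigma_{II}\cup\Sigma_{III})=0$. For $\tau\in[0,\infty]$,
$$
\dim_H\{E\in\Sigma_*:\max\{\tev,\tod,\kappa\}\ge\tau\}\le\frac1{1+2\tau}.
$$
\end{prop}

\begin{proof}
It suffices to work in a compact subset of $\OO$. If $E$ has an infinite excursion, then by \eqref{double} and Proposition \ref{cluster}(ii) it is within $2^{-j^2}$ of one of the $2^j$ zeros of $t_j$, for infinitely many $j$. This proves the first statement.

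For the second, we may assume $\tau>0$. Let $0<\tau'<\tau$. By \eqref{kappa} and $q_{j_0}\ge2^{j_0}$, each energy in the set has infinitely many finite excursions whose first and last levels satisfy $a_j\ge2^{\tau'j_0}$. Take one with $j_0$ large, and put $h=\lceil\log_2a_j\rceil$. By Proposition \ref{cluster}(ii), the energy is within $O(2^{-j_0-2h})$ of a zero of $t_j$. By \eqref{length}, $2^j\le2^{j_0}h^2$. So for given $j_0$ and $h$ there are $O(2^{j_0}h^2)$ possible zeros. The series
$$
\sum_{j_0\ge1}\ \sum_{h\ge\tau'j_0}2^{j_0}h^2\,2^{-d(j_0+2h)}
$$
converges for $d>1/(1+2\tau')$. Hence the set has $d$-dimensional Hausdorff measure zero. Let $\tau'\to\tau$.
\end{proof}

\subsection{Crossings and seeds}

By \eqref{rec}, $(t_{n+1},a_{n+1})=F(t_n,a_n)$, where
$$
F(x,a)=\big(x^2-2-a,\ a(4+a-x^2)\big).
$$
A compact interval in $\OO$ is a \emph{crossing of level $n$} if $|t_n|\le\frac95$ on it and $t_n$ takes the values $\frac95$ and $-\frac95$ at its two endpoints. By Lemma \ref{deriv}(i),(ii), there is $c_0\in(0,1)$ such that, for a crossing $I$ of level $n$ and $E\in I$,
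\begin{equation}\label{interior}
|t_n(E)|\le\tfrac74,\ a_n(E)\le1\quad\Longrightarrow\quad B(E,c_0/q_n(E))\subset I .
\end{equation}

The use of Birkhoff sums in the next lemma comes from \cite{LL}, and the contraction near the level set $t_n=2$ from \cite{LQ,LL}. We need a two-sided version, since $a_n$ must later be brought back to order one at small cost.

\begin{lemma}\label{branch}
For $\delta\in(0,1)$ there are $N\in\N$ and $a^*\in(0,\frac1{100})$ with the following property. Every crossing of level $n$ on which $0<a_n\le a^*$ contains at least $2^{(1-\delta)N}$ disjoint crossings of level $n+N$, on which
$$
|t_n|\le\tfrac32,\qquad e^{-\delta N}a_n\le a_{n+N}\le a_n,\qquad a_i\le\delta^2\quad(n\le i\le n+N).
$$
\end{lemma}

\begin{proof}
Let $\varphi(\theta)=\log(4\sin^2\pi\theta)$ and $S_p(\theta)=\sum_{0\le i<p}\varphi(2^i\theta)$. As $a\to0$,
\begin{equation}\label{pert}
F^N(2\cos\pi\theta,a)=\big(2\cos2^N\pi\theta+O_N(a),\ a(e^{S_N(\theta)}+O_N(a))\big).
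\end{equation}
Since $\int_0^1\varphi=0$, the ergodic theorem gives $S_p/p\to0$ in Lebesgue measure.

Put $\eta=\delta/50$. For large $p$, consider the $2^{p-2}$ intervals $2^{-p}[l,l+\eta]$ with $l$ odd and $2^{-p}l\in[\frac14,\frac34]$. Their total length is $\eta/4$, and $|2\cos\pi\theta|\le\frac32$ on them. For $i<p$ the point $2^{i-p}l$ is at distance at least $2^{i-p}$ from $\Z$, and $|\varphi'(\theta)|\le2/{\rm dist}(\theta,\Z)$. So $S_p$ oscillates by at most $4\eta p$ on each interval. Hence, for large $p$, we have $|S_p|\le5\eta p$ on at least half of the intervals.

Let $k=\lceil\sqrt{\delta p}\,\rceil$ and $N=p+k$. In each of these good intervals keep the points $\theta=2^{-p}(l+2^{-k}s)$ with $s\in[\frac18,\frac78]$. For them,
$$
S_N(\theta)=S_p(\theta)+\sum_{i=1}^k\varphi(2^{-i}s)=S_p(\theta)-k^2\log2+O(k),
$$
which lies in $[-0.9\,\delta N,-1]$ for large $p$. Moreover $2\cos2^N\pi\theta=2\cos\pi s$ runs between $\pm2\cos\frac\pi8$, and $2\cos\frac\pi8>\frac95$. Fix $p$ so large that also $2^{p-3}\ge2^{(1-\delta)N}$.

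For each retained interval of angles, choose a subinterval of the given crossing that $t_n$ maps onto the corresponding interval of values $2\cos\pi\theta$. These subintervals are disjoint. By \eqref{pert}, if $a^*$ is small enough, each contains a crossing as required.
\end{proof}

All seeds follow the segment $\{2\}\times[0,1]$. This makes the constants in the next lemma independent of the seed.

\begin{lemma}\label{seed}
{\rm (i)} Given $a^*>0$, there are $\epsilon,a_*>0$ and $k_1\in\N$ such that every $\epsilon$-seed of level $m$ contains a crossing of level $m+k_1$ on which $a_*\le a_{m+k_1}\le a^*$.

{\rm (ii)} Given $R_0$, there are $\epsilon>0$, $R\ge R_0$ and $k_2\in\N$ such that every $\epsilon$-seed of level $m$ contains a zero $\zeta$ of $t_{m+k_2}$ with $R/2\le a_{m+k_2}(\zeta)\le2R$.
\end{lemma}

\begin{proof}
Write $F^i(2,s)=(x_i(s),\hat a_i(s))$ and $\hat b_i=2-x_{i+1}$. Then
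$$
\hat a_0=\hat b_0=s,\qquad \hat a_{i+1}=\hat a_i\hat b_i,\qquad \hat b_{i+1}=\hat b_i(4+\hat a_i-\hat b_i).
$$
As long as $0<\hat b_i\le1$, each step multiplies $\hat b_i$ by at least $3$ and does not increase $\hat a_i$. Fix a small $s_0>0$ and choose $k$ with $\hat b_k(s_0)\ge1$. Let $s_1\in(0,s_0]$ be the least positive $s$ with $\max_{i\le k}\hat b_i(s)=1$. On $(0,s_1]$ we have $0<\hat a_{k+1}\le s_0$, and $x_{k+1}$ takes every value in $[1,2)$.

Choose a compact interval $Y_1\subset(0,s_1]$ that $x_{k+1}$ maps onto $[2\cos\frac{7\pi}{32},2\cos\frac\pi{32}]$, and put $k_1=k+3$. On $Y_1$ we have $0<\hat a_{k_1}=O(s_0)$, and $x_{k_1}$ takes values within $O(s_0)$ of both $\pm2\cos\frac\pi8$. For small $s_0$, therefore, $0<\hat a_{k_1}<a^*$ on $Y_1$, and $x_{k_1}(Y_1)$ contains $[-\frac95,\frac95]$ in its interior.

For (ii), take $Y_1$ for $a^*=1$ and apply the step in the proof of Lemma \ref{nest} finitely many times. We get $k_2$ and a subinterval of $Y_1$ that $x_{k_2}$ maps onto $[-1,1]$ and on which $\hat a_{k_2}\ge R_0$. The polynomial $x_{k_2}$ changes sign at a point $s_2$ of this subinterval. Put $R=\hat a_{k_2}(s_2)$, and let $Y_2\subset(0,1)$ be a compact interval around $s_2$ on which $R/2<\hat a_{k_2}<2R$.

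An $\epsilon$-seed of level $m$ has a subinterval that $a_m$ maps onto $Y_i$. On it, $(t_{m+k_i},a_{m+k_i})=F^{k_i}(2,a_m)+O_{k_i}(\epsilon)$. Both statements follow for small $\epsilon$ by the intermediate value theorem.
\end{proof}

\subsection{Prescribing an excursion}

From now on we work inside a fixed compact subinterval of $\OO$. Constants that depend on $\delta$ are written $C_\delta$; all others are independent of $\delta$.

\begin{prop}\label{prescribe}
For each small $\delta>0$ there is $h_\delta>0$ with the following property. Let $I$ be a crossing of level $n$ on which $e^{-u}\le a_n\le\frac1{100}$. Let $k\ge1$, and prescribe a parity. Then $I$ contains a $2^{-k}$-seed $I'$ of some level $j+2$, with $j$ of that parity, such that for every $E\in I'\cap\Sigma$:

{\rm (i)} $j$ is the last level of an excursion, and $\log a_j=(1+O(\delta))2^kh_\delta$;

{\rm (ii)} the first level $j_0$ of this excursion satisfies
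$$
n<j_0\le n+2u+C_\delta,\qquad \log q_{j_0}\le\log q_n+Cu+C_\delta,
$$
and $a_i\le C_\delta$ for $n\le i\le j_0$.
\end{prop}

\begin{proof}
Take $\epsilon,R,k_2$ from Lemma \ref{seed}(ii) with $R_0=e^{1/\delta}$, and put $h_\delta=\log R$. We first run an auxiliary excursion to produce an $\epsilon$-seed.

Choose $n_1\in\{n,n+1\}$ such that $n_1+k_2$ has the prescribed parity. Both $t_n$ and $t_{n+1}=t_n^2-2-a_n$ cover $[-1,1]$ on $I$. Let $E_1\in I$ be given by Lemma \ref{nest} at level $n_1$. Then $t_n(E_1)^2\le3.01<(\frac74)^2$ and $a_{n_1}(E_1)\ge e^{-u}$. Since $a_{n_1+2i}(E_1)\ge3^ie^{-u}$, the energy $E_1$ has an infinite excursion starting at a level $n_2\equiv n_1\pmod2$, with $n<n_2\le n+2u+C$. Moreover $a_i(E_1)\le C$ for $n\le i\le n_2$. Put $\ell_1=1/q_{n_2}(E_1)$. By \eqref{interior} and Lemma \ref{deriv}(ii),
\begin{equation}\label{safe}
B(E_1,c_0\ell_1)\subset I,\quad\text{and on this ball } a_i\le C\quad(n\le i\le n_2).
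\end{equation}

Let $R_1\ge R$ be a large constant depending on $\delta$. Let $j_1\le n_2+C_\delta$ be the first level of this excursion with $a_{j_1}(E_1)\ge R_1$. By Proposition \ref{cluster}(iii), there is an $\epsilon$-seed of level $j_1+2$ within $O(\ell_1/R)$ of $E_1$. It contains a zero $\zeta$ of $t_{j_2}$, where $j_2=j_1+2+k_2$, with $a_{j_2}(\zeta)\asymp R$. We have $\zeta\in\Sigma$. For $\zeta$ the level $j_2$ is resonant and the level $j_1+2$ is regular. So the excursion containing $j_2$ starts after $n_2$, and its initial scale is $O(\ell_1)$ by Lemma \ref{deriv}(ii).

Apply Proposition \ref{cluster} to $(\zeta,j_2)$. It gives $E_2\in\Sigma$ within $O(\ell_1/R)$ of $\zeta$, with $a_{j_2}(E_2)\asymp R$ and with an infinite excursion through $j_2$ of initial scale $O(\ell_1)$. Put $j=j_2+2k$. By \eqref{double},
$$
\log a_j(E_2)=2^k(\log R+O(1))=(1+O(\delta))2^kh_\delta .
$$
Finally, Proposition \ref{cluster} for $(E_2,j)$ gives a seed $I'$ of level $j+2$ within $O(\ell_1/R)$ of $E_2$. If $\delta$ is small, then $I'$ is a $2^{-k}$-seed and $I'\subset B(E_1,c_0\ell_1)\subset I$.

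Let $E\in I'\cap\Sigma$. By Proposition \ref{cluster}, $a_j(E)\asymp a_j(E_2)$ and the levels $j_2+2,j_2+4,\dots,j$ are resonant. The levels $n$ and $j+2$ are regular. This proves (i), and shows that $n<j_0\le j_2+2\le n_2+C_\delta$. Now (ii) follows from \eqref{safe}, \eqref{rec} and \eqref{qrec}.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
Let $s,t\in[0,\infty]$, $\tau=\max\{s,t\}$, and let $O$ be an open interval meeting $\Sigma$. There is a compact set $\mathcal C\subset\Sigma_*\cap O$ on which $\tev=s$, $\tod=t$ and $\kappa=\tau$, such that
$$
\dim_H\mathcal C\ge\frac1{1+2\tau},\qquad \dim_P\mathcal C=1 .
$$
\end{prop}

\begin{proof}
\emph{Step 1: construction.} Since $\Sigma_{II}$ is dense in $\Sigma$ \cite{LQY}, some compact interval in $O\cap\OO$ has a type-II energy in its interior. By Proposition \ref{cluster}(iii), this interval contains $\epsilon$-seeds for every $\epsilon>0$.

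Choose small numbers $\delta_i\downarrow0$, and $\tau_i\in(0,\infty)$ with $\tau_{2i}\to s$ and $\tau_{2i+1}\to t$. Let $N_i,a_i^*$ be given by Lemma \ref{branch} for $\delta_i$, and let $\epsilon_i$ be given by Lemma \ref{seed}(i) for $a_i^*$. Let $\mathcal F_0$ consist of one $\epsilon_1$-seed in our interval.

Suppose that $\mathcal F_{i-1}$ is a finite family of disjoint $\epsilon_i$-seeds. For a large integer $k$, put
$$
p_i=\Big\lceil\frac{2^kh_{\delta_i}}{\tau_iN_i\log2}\Big\rceil,\qquad L_i=p_iN_i\log2 .
$$
In each seed of $\mathcal F_{i-1}$ take the crossing from Lemma \ref{seed}(i). Apply Lemma \ref{branch} for $p_i$ generations. In each resulting crossing take the seed from Proposition \ref{prescribe}, with the data $\delta_i$, $k$ and the parity of $i$. These seeds form $\mathcal F_i$.

We choose $k$ so large that $2^{-k}\le\epsilon_{i+1}$ and that $\delta_iL_i$ exceeds each of the following:
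\begin{itemize}
\item the number $k$;
\item all constants in this proof that depend only on $\delta_i$ or on $\delta_{i+1}$, including $N_i$, $N_{i+1}$ and $h_{\delta_i}$;
\item the maximum of $\log q_m$ on each seed of $\mathcal F_{i-1}$, where $m$ is its level.
\end{itemize}
This is possible because $L_i$ grows like $2^k$. In particular, Proposition \ref{prescribe} is applied with $u=O(\delta_iL_i)$. Put
$$
\mathcal C=\bigcap_i\bigcup_{I\in\mathcal F_i}I .
$$
Each $E\in\mathcal C$ lies in infinitely many $\sigma_n$ and has infinitely many regular levels. So $\mathcal C\subset\Sigma_*$.

\smallskip
\emph{Step 2: the exponents.} Fix $E\in\mathcal C$. During the branching of stage $i$ we have $a_n\le\delta_i^2$. So by \eqref{square} and \eqref{qrec},
\begin{equation}\label{slow}
q_{n+1}\le(2+O(\delta_i))\,q_n .
\end{equation}
Let $j_0$ and $j$ be the first and last levels of the excursion prescribed at stage $i$. By \eqref{slow}, $q_n\ge2^n$, \eqref{length} and Proposition \ref{prescribe}, each of $j_0\log2$, $j\log2$ and $\log q_{j_0}$ equals $(1+O(\delta_i))L_i$. By the choice of $p_i$ and Proposition \ref{cluster}(ii),
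\begin{equation}\label{stage}
\log a_j=(1+O(\delta_i))\tau_iL_i,\qquad
\log q_{j+2}=(1+O(\delta_i))(1+2\tau_i)L_i .
\end{equation}
Every other excursion of stage $i\ge2$ has $a_n\le C_{\delta_i}\le\delta_{i-1}L_{i-1}$ at its levels, and starts after level $L_{i-1}$. So these excursions contribute nothing to $\tev$, $\tod$ or \eqref{kappa}. Hence $\tev(E)=s$, $\tod(E)=t$ and $\kappa(E)=\tau$.

\smallskip
\emph{Step 3: the dimensions.} Let $\nu$ be the probability measure on $\mathcal C$ that splits mass equally at each branching. Fix $E\in\mathcal C$, $i\ge2$ and $0\le p<p_i$. Let $n$ be the level of the crossing that contains $E$ after $p$ branchings of stage $i$, and put $r_{i,p}=c_0/q_n(E)$. Since $|t_n(E)|\le\frac32$, \eqref{interior} shows that $B(E,r_{i,p})$ lies in this crossing. Crossings of the same generation are disjoint, so as $i\to\infty$,
\begin{equation}\label{numass}
-\log\nu(B(E,r_{i,p}))\ge(1-o(1))(L_{i-1}+pN_i\log2).
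\end{equation}
The radii $r_{i,p}$ decrease to $0$ in lexicographic order. Let $r'$ be the one following $r_{i,p}$. By \eqref{slow} and \eqref{stage},
$$
-\log r'\le(1+o(1))\cdot
\begin{cases}(1+2\tau_{i-1})L_{i-1}+pN_i\log2,&p<p_i-1,\\(1+2\tau_i)L_i,&p=p_i-1.\end{cases}
$$
For $r'\le r\le r_{i,p}$, bound $\nu(B(E,r))$ by \eqref{numass}. This gives $\ld_\nu(E)\ge1/(1+2\tau)$. Also $-\log r_{i,p_i-1}\le(1+o(1))L_i$, so \eqref{numass} gives $\ud_\nu(E)\ge1$. Lower bounds for $\ld_\nu$ and $\ud_\nu$ on a Borel set of positive $\nu$-measure are lower bounds for its Hausdorff and packing dimension, respectively \cite[Proposition 2.3]{Fa}. This completes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{main-spectrum}, Corollary \ref{cor} and Theorem \ref{main-power}}

The values of $\mathbf d$ in Theorem \ref{main-spectrum}(i) were found in Proposition \ref{edge} and Section \ref{sec-loc}. The three sets have dimension zero by Proposition \ref{upper}.

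Let $\Phi(t)=(2+4t)/(2+t)$, an increasing bijection from $[0,\infty]$ to $[1,4]$. By Theorem \ref{main-formula}, on $\Sigma_*$ we have
\begin{equation}\label{final}
\ld_\mu=\frac1{1+\tev},\qquad
\ud_\mu=\max\{2-\ld_\mu,\Phi(\tod)\}\le\Phi(\max\{\tev,\tod\}).
\end{equation}
In particular $\mathbf d(\Sigma_*)\subset\Delta$. Given $(\alpha,\beta)\in\Delta$, put $s=1/\alpha-1$ and $t=\Phi^{-1}(\beta)$. Then
$$
\frac1{1+2s}=\frac\alpha{2-\alpha},\qquad \frac1{1+2t}=\frac{4-\beta}{3\beta}.
$$
By \eqref{final}, $\ld_\mu=\alpha$ forces $\tev=s$, and $\ud_\mu=\beta$ forces $\max\{\tev,\tod\}\ge t$. So Proposition \ref{upper} gives the upper bounds in Theorem \ref{main-spectrum}(ii) and in Corollary \ref{cor}. On the set $\mathcal C$ of Proposition \ref{lower} we have $\mathbf d=(\alpha,\beta)$. This completes the proof of Theorem \ref{main-spectrum}. The pairs $(\alpha,2-\alpha)$, for which $t\le s$, and $(1,\beta)$ give the lower bounds in Corollary \ref{cor}.

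Since $\Sigma\setminus\Sigma_*$ has dimension zero, Theorem \ref{main-power} follows from Proposition \ref{upper} and from Proposition \ref{lower} with $s=t=\tau$. \hfill$\Box$

\end{document}
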